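\documentclass[oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Br}{\operatorname{Br}}
\title{A Cobham theorem for all pairs of Pisot bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha,\beta$ be multiplicatively independent Pisot numbers. We determine all subsets of $\R^d$ that B\"uchi automata recognize in both bases. They are the sets definable in $(\R,<,+,1)$ with scalar multiplication by $\Q(\alpha)\cap\Q(\beta)$, expanded in explicitly described cases by $\Z$ and by $\Z[1/\alpha]$. We also show that the Cobham theorem for scalar multiplication of Hieronymi, Manthe and Schulz fails for definability with parameters, but remains true with parameters for bounded sets. This answers the two questions left open in their paper.
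\end{abstract}

\maketitle

\section{Introduction}

Many decidable expansions of $(\R,<,+)$ come from automata that read the digits of real numbers. This paper asks what two such expansions have in common. The natural bases are the \textbf{Pisot numbers}, the real algebraic integers $\alpha>1$ whose other conjugates lie in the open unit disc. We count the integers $2,3,\dots$ among them. An automaton may read the integer part of a number before its fractional part, or both at once, starting from the radix point. These are the \emph{sequential} and the \emph{parallel} encoding, and the second is the more expressive. Unless we say otherwise, definable means definable without parameters.

Hieronymi, Manthe and Schulz \cite{HMS} prove two theorems on this question. Write $\mc R_\alpha$ for $(\R,<,+,\Z,x\mapsto\alpha x)$. By \cite[Theorem A]{HMS}, if $\alpha,\beta$ are quadratic and generate different fields, then a set definable in both $\mc R_\alpha$ and $\mc R_\beta$ is definable in $(\R,<,+,\Z)$. By \cite[Theorem B]{HMS}, the same conclusion holds for a subset of $[0,1]^d$ that is recognizable in two multiplicatively independent irrational Pisot bases with $\Q(\alpha)\cap\Q(\beta)=\Q$. They ask whether the first theorem holds with parameters, and whether the second holds for unbounded sets.

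Our main result contains both theorems and assumes only multiplicative independence. We say that $\alpha$ and $\beta$ \textbf{have the same primes} if $\Q(\alpha)=\Q(\beta)$ and the same prime ideals of the ring of integers of this field divide $\alpha$ and $\beta$.

\begin{thmA}
Let $\alpha,\beta$ be multiplicatively independent Pisot numbers, let $K=\Q(\alpha)\cap\Q(\beta)$, and fix one of the two encodings. A set $X\subseteq\R^d$ is recognizable in both bases if and only if it is definable in the expansion of $(\R,<,+,1,(x\mapsto kx)_{k\in K})$ by
\begin{enumerate}
\item a predicate for $\Z[1/\alpha]$, if $\alpha$ and $\beta$ have the same primes, and
\item a predicate for $\Z$, if $\alpha$ and $\beta$ are both integers, or if the encoding is parallel and each of them is an integer or a quadratic unit.
\end{enumerate}
\end{thmA}

For two quadratic units and the parallel encoding, this is \cite[Theorem A]{HMS} (see Fact~\ref{f:HMS}). If $K=\Q$ and $\alpha$ is irrational, then every set that is sequentially recognizable in both bases, bounded or not, is definable in $(\R,<,+,1)$. This answers the second question. For any multiplicatively independent pair, the compact sets recognizable in both bases are the finite unions of polytopes with vertices in $K^d$ (Corollary~\ref{c:compact}). Examples of pairs with the same primes are $6$ and $12$, or $2+\sqrt2$ and $4+3\sqrt2$, or two independent Pisot units of a totally real cubic field.

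The answer to the first question is negative, and the failure comes only from sets of integer vectors. Call a set \textbf{semilinear} if it is definable with parameters in $(\R,<,+)$.

\begin{thmB}
Let $\alpha,\beta$ be real quadratic irrationals with $\Q(\alpha)\neq\Q(\beta)$, and let $\mc D$ be the class of sets definable with parameters in both $\mc R_\alpha$ and $\mc R_\beta$.
\begin{enumerate}
\item A bounded set is in $\mc D$ if and only if it is semilinear.
\item A subset of $\R^d$ is in $\mc D$ if and only if it is a finite union of sets $Z+P$, where $P\subseteq[0,1)^d$ is semilinear and $Z\subseteq\Z^d$ is in $\mc D$.
\item There is an infinite $T\subseteq\N$ all of whose subsets are in $\mc D$. In particular, some set in $\mc D$ is not definable with parameters in $(\R,<,+,\Z)$.
\end{enumerate}
\end{thmB}

More generally, the analogue of (1) for Pisot bases $\alpha,\beta$ holds exactly when $\Z[1/\alpha]\cap\Z[1/\beta]=\Z$ (Theorem~\ref{t:param}).

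These results descend from the theorems of Cobham \cite{Cobham} and Sem\"enov \cite{Semenov} on sets of integers, which were extended to Pisot numeration systems by B\`es \cite{Bes} and, in dimension one, to substitutions by Durand \cite{Durand}. Sets of reals in integer bases are treated by Boigelot, Brusten, Bruy\`ere and Leroux \cite{BBB,BBL}, in the sequential encoding. They obtain definability in $(\R,<,+,\Z)$ when the automata are weak or the bases have different sets of prime factors, and \cite{BBB} gives a counterexample for bases with the same prime factors. Theorem A describes all such counterexamples. To our knowledge this is new even for the bases $6$ and $12$. Charlier, Leroy and Rigo \cite{CLR} introduce recognizability in real bases and relate it to the self-similar sets of Adamczewski and Bell \cite{AB}; their Cobham theorem is for integer bases. Recently Chiera and Safer \cite{CS} proved a Cobham theorem on rings of algebraic integers. It concerns bases all of whose conjugates have modulus greater than $1$, which excludes irrational Pisot numbers.

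We comment on the proof of Theorem A. As in \cite{BBB,BBL,HMS}, we start from the fact that a set recognizable in both bases is invariant under a dense group of dilations near each point of $K^d$. Dilations about two nearby centers compose to small translations, and this determines the local structure of subsets of $\R$. At infinity only an approximate invariance under dilations is available. We show that it still forces periodicity, using the gluing of local periods from Krebs \cite{Krebs}. Finally we pass from $\R$ to $\R^d$ by first-order arguments, in the spirit of Michaux and Villemaire \cite{MV} and B\`es and Choffrut \cite{BC}. With parameters the dilations are lost, and an adaptation of the pigeonhole argument of \cite{Krebs} takes their place.

\section{Preliminaries}

We write $|x|$ for the maximum norm on $\R^d$ and $B(x,\delta)$ for the open ball. Intervals are open and nonempty unless written otherwise, and $|I|$ is the length of $I$. For $X\subseteq\R^k\times\R^d$ and $t\in\R^k$, the \textbf{fiber} $X_t$ is $\{y:(t,y)\in X\}$. A subset of $\R$ is \textbf{locally finite} if it has no accumulation point. Finite sets count as countable.

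\subsection{$\omega$-regular languages}
The following is standard; see \cite{PP}.

\begin{fact}\label{f:omega}
An $\omega$-regular language is accepted by a B\"uchi automaton and by a total deterministic Muller automaton. It is a finite union of languages $L'L^\omega$, where $L',L$ are nonempty regular languages, $L$ does not contain the empty word, and $LL\subseteq L$.
\end{fact}

\subsection{Pisot numbers}
For a Pisot number $\alpha$, set $A_\alpha:=\Z[1/\alpha]$. This ring contains $\alpha$ and is dense in $\R$. Two subgroups of $\R$ are \textbf{commensurable} if their intersection has finite index in both.

\begin{lem}\label{l:pisot}
Let $\alpha,\beta$ be Pisot numbers and let $n\geq1$.
\begin{enumerate}
\item $\Q(\alpha^n)=\Q(\alpha)$, so the conjugates of $\alpha$ have distinct $n$-th powers.
\item $A_\alpha/nA_\alpha$ is finite.
\item $A_\alpha$ and $A_\beta$ are commensurable if and only if $\alpha$ and $\beta$ have the same primes.
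\item There is $b\in\N$ such that every element of $A_\alpha$ is a finite sum $\sum_{i\in\Z}a_i\alpha^i$ with $a_i\in\Z$ and $|a_i|\leq b$.
\end{enumerate}
\end{lem}

\begin{proof}
An embedding $\sigma$ of $\Q(\alpha)$ that fixes $\alpha^n$ has $|\sigma(\alpha)|>1$ and is therefore the identity. This gives (1). Statement (2) holds in every torsion-free abelian group of finite rank. For (3), let $\mc O$ be the ring of integers of $\Q(\alpha)$. Then $A_\alpha$ has finite index in $\mc O[1/\alpha]$, the ring of elements integral at all primes not dividing $\alpha$. Conversely, the commensurability class of $A_\alpha$ determines its $\Q$-span and the primes whose valuation is unbounded below on it.

For (4) we use a relation with a dominant coefficient, as in \cite{FPS}. For large $k$, the second coefficient of the minimal polynomial of $\alpha^k$ has modulus $b\sim\alpha^k$, while the moduli of the other coefficients have sum $o(\alpha^k)$. Fix $k$ such that this sum is less than $b$. Write a given element as $\sum a_i\alpha^i$ with $\sum|a_i|$ minimal. If some $|a_i|\geq b$, then adding or subtracting a shift of the relation lowers $\sum|a_i|$, which is impossible.
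\end{proof}

\subsection{Recognizability}
Let $\alpha$ be a Pisot number and $b\geq\alpha$ an integer. A \textbf{representation} of $x\in\R^d$ is a family $(a_i)_{i\in\Z}$ in $\{-b,\dots,b\}^d$ with $a_i=0$ for large $i$ and $x=\sum a_i\alpha^i$. Its \textbf{sequential codes} are the words $a_N\cdots a_0\star a_{-1}a_{-2}\cdots$, where $N\geq 0$ and $a_i=0$ for $i>N$. Its \textbf{parallel code} is $(a_0,a_{-1})(a_1,a_{-2})\cdots$. We call $a_i$ an integer digit if $i\geq0$, and a fractional digit otherwise.

\begin{defn}
A set $X\subseteq\R^d$ is \textbf{sequentially (parallelly) $\alpha$-recognizable} if the sequential (parallel) codes of all representations of its points form an $\omega$-regular language.
\end{defn}

The next fact rests on Frougny's theorem that normalization in a Pisot base is regular \cite{Frougny}. See \cite{CLR} and \cite[Sections 3 and 4]{HMS}.

\begin{fact}\label{f:rec}
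Sequentially recognizable sets are parallelly recognizable. In either encoding the following hold.
\begin{enumerate}
\item The points coded by an $\omega$-regular set of codes form a recognizable set. Recognizability does not depend on $b$, and it agrees with the notion defined by greedy expansions.
\item If $X_1,\dots,X_m$ are $\alpha$-recognizable, so is every set definable in $(\R,<,+,1,x\mapsto\alpha x,X_1,\dots,X_m)$.
\item An $\alpha$-recognizable subset of $\R^d$ is Borel. If it is nonempty, it contains a point with an ultimately periodic code, and hence a point of $\Q(\alpha)^d$.
\end{enumerate}
\end{fact}

By (1) and Lemma~\ref{l:pisot}(4), $A_\alpha$ is $\alpha$-recognizable in both encodings. The link with scalar multiplication is the following theorem. It is stated in \cite{HMS} for subsets of $\R_{>0}^d$, and extends to $\R^d$ by distinguishing signs.

\begin{fact}[{\cite[Theorem 4.4]{HMS}}]\label{f:HMS}
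Let $\alpha$ be a real quadratic irrational and let $\gamma>1$ be a unit of $\Q(\alpha)$. A set is definable in $\mc R_\alpha$ if and only if it is parallelly $\gamma$-recognizable.
\end{fact}

\subsection{Periods}
A set $X\subseteq\R$ has \textbf{period} $p>0$ on an interval $I$ if $y\in X\Leftrightarrow y+p\in X$ whenever $y,y+p\in I$. It is \textbf{ultimately periodic} if it has a period on some $(a,\infty)$. The following lemma appears in \cite{Krebs} and in \cite[Section 5.2]{HMS}.

\begin{lem}\label{l:glue}
If $X$ has period $p$ on $I$ and period $p'$ on $I'$, and $|I\cap I'|>p+p'$, then $X$ has period $p$ on $I\cup I'$.
\end{lem}

\begin{proof}
Two points $y,y+p$ of $I\cup I'$ lie both in $I$ or both in $I'$. In the second case, a multiple of $p'$ moves both into $I\cap I'$.
\end{proof}

\begin{defn}
A set $E\subseteq\R$ is \textbf{homogeneous} if the group $\Stab(E):=\{h:E+h=E\}$ is dense in $\R$. A point $x$ is a \textbf{break point} of $X\subseteq\R$ if there is no neighborhood of $x$ on which $X$ agrees with a homogeneous set. We write $\Br(X)$ for the closed set of break points.
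\end{defn}

\begin{lem}\label{l:identity}
Two homogeneous sets that agree on an interval are equal. A set $X$ agrees with a homogeneous set on an interval $I$ if and only if it has arbitrarily small periods on $I$.
\end{lem}

\begin{proof}
Let $E,E'$ be homogeneous and agree on $I$, and pick $h\in\Stab(E)$ with $0<h<|I|$. Then $E'$ has period $h$ on $I$. Every pair $y,y+h$ can be moved into $I$ by $\Stab(E')$, so $h\in\Stab(E')$. Hence $E=E'$.

Suppose $X$ has arbitrarily small periods on $I$. Pick one, $p<|I|/2$, and let $E$ be the $p$-periodic set that agrees with $X$ on $I$. By Lemma~\ref{l:glue}, every period $p'<|I|/2$ of $X$ on $I$ is in $\Stab(E)$. The converse is clear.
\end{proof}

Thus $\Br(X)$ is definable in $(\R,<,+,X)$ by a formula independent of $X$. On each component of $\R\setminus\Br(X)$, the set $X$ agrees with a single homogeneous set.

\subsection{Two theorems from logic}

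\begin{fact}[Michaux and Villemaire \cite{MV}]\label{f:MV}
Let $X\subseteq\N^k$. If every subset of $\N$ definable in $(\N,+,X)$ is ultimately periodic, then $X$ is definable in $(\N,+)$.
\end{fact}

\begin{fact}[{Kuratowski and Ulam; see \cite[Theorem 8.41]{Kechris}}]\label{f:KU}
Let $S,T$ be Polish spaces. A Borel set $Y\subseteq S\times T$ is nonmeager if and only if $\{s\in S: Y_s\text{ is nonmeager in }T\}$ is nonmeager.
\end{fact}

\section{Recognizability in one base}

Fix a Pisot number $\alpha$, write $A=A_\alpha$, and take $b\geq\alpha+1$ as in Lemma~\ref{l:pisot}(4). In this section codes and recognizability are parallel, unless stated otherwise. The results therefore apply to sequentially recognizable sets as well.

\subsection{Small scales}
Let $\Lambda_n=\Lambda_n^\alpha$ be the set of sums $\sum_{-n\leq i<n}a_i\alpha^i$ with integers $|a_i|\leq b$. These sets increase and their union is $A$. Truncating the greedy expansion and adjusting the last digit shows that, for $n\geq1$, every real $x$ with $|x|<\alpha^n$ is within $\alpha^{-n}/2$ of $\Lambda_n$. The \textbf{$n$-patch} of $X\subseteq\R^d$ at $z\in\Lambda_n^d$ is
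\[
\alpha^n(X-z)\cap[-1,1]^d.
\]
The next two lemmas are versions of the finiteness of kernels in \cite{AB,CLR} and of product stability in \cite{BBB}.

\begin{lem}\label{l:patch}
Let $X\subseteq\R^k\times\R^d$ be recognizable. There is $M$ such that for all $t$ and $n$, the fiber $X_t$ has at most $M$ distinct $n$-patches. If $k=0$, there are at most $M$ patches for all $n$ together.
\end{lem}

\begin{proof}
Take a deterministic automaton for $X$ with $M$ states, and fix a representation of $t$. Every $v\in[-1,1]^d$ has a representation whose integer digits vanish. So $(t,z+\alpha^{-n}v)$ has a code whose first $n$ letters do not depend on $v$ and whose other letters do not depend on $z$. Hence the state after $n$ letters determines the patch. If $k=0$, the other letters do not depend on $n$ either.
\end{proof}

\begin{lem}\label{l:dilate}
Let $X\subseteq\R^d$ be recognizable and $x\in\Q(\alpha)^d$. There are $N\geq1$ and $\delta>0$ such that $x+v\in X\Leftrightarrow x+\alpha^{-N}v\in X$ whenever $|v|<\delta$.
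\end{lem}

\begin{proof}
The set $X-x$ is recognizable, so its $n$-patch and its $(n+N)$-patch at $0$ agree for some $n,N\geq1$. Take $\delta=\alpha^{-n}$.
\end{proof}

\subsection{Countable and meager sets}
The next argument is the one used for cardinality quantifiers in \cite{KL,BKR}.

\begin{lem}\label{l:count}
Let $X\subseteq\R^k\times\R$ be recognizable. There is $M$ such that every countable fiber of $X$ meets at most $M$ cosets of $A$. In particular, $\{t:X_t\text{ is countable}\}$ is definable in $(\R,<,+,A,X)$.
\end{lem}

\begin{proof}
Take a B\"uchi automaton for $X$ with $M$ states. Suppose $y_0,\dots,y_M\in X_t$ lie in distinct cosets of $A$. Choose accepting runs on codes of the points $(t,y_i)$, using the same representation of $t$. Two of the runs, say those for $y$ and $y'$, are in the same state at infinitely many times. Cut the codes at such times into blocks, so that both runs visit an accepting state in each block.

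Let $d_j\in A$ be the contribution of the $j$-th block to $y'$ minus its contribution to $y$. Since $\sum d_j=y'-y\notin A$, infinitely many $d_j$ are nonzero, and $d_j\to0$. We may follow either run on each block, so $y+\sum_{j\in J}d_j\in X_t$ for every $J\subseteq\N$. Hence $X_t$ is uncountable.
\end{proof}

For $\ell\geq1$, let $C_\ell$ be the compact perfect set $\{\sum_{j\geq0}\eps_j\alpha^{-j\ell}:\eps_j\in\{0,1\}\}$.

\begin{lem}\label{l:loops}
Let $X\subseteq\R^d$ be recognizable.
\begin{enumerate}
\item There are an integer $q\geq1$ and linear subspaces $V_1,\dots,V_m$ of $\R^d$ with $X\subseteq\bigcup_i(V_i+q^{-1}A^d)$, such that each $V_i$ has a basis $e_1,\dots,e_k\in\Q(\alpha)^d$ satisfying
\[
c+C_\ell e_1+\dots+C_\ell e_k\subseteq X\quad\text{for some }c\in\Q(\alpha)^d\text{ and }\ell\geq1.
\]
In particular, if $X$ is uncountable, it contains a set $c+C_\ell e$ with $c,e\in\Q(\alpha)^d$ and $e\neq0$.
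\item If $X$ is meager, it is covered by countably many closed nowhere dense recognizable sets.
\end{enumerate}
\end{lem}

\begin{proof}
By Fact~\ref{f:omega} it suffices to treat the points coded by one language $L'L^\omega$ of codes. The integer digits of words in $L$ vanish, because a code has only finitely many nonzero integer digits. For $u\in L$ with fractional digits $a_1,\dots,a_n$, let $f_u(x)=\sum_ja_j\alpha^{-j}+\alpha^{-n}x$. This is a dilation with a center $c_u\in\Q(\alpha)^d$. Let $T$ be the bounded recognizable set coded by $L^\omega$. For $w\in L'$, the language $wL^\omega$ codes $z_w+\alpha^{-|w|}T$ for some $z_w\in A^d$.

(1) Choose $u_0,\dots,u_k\in L$ whose centers form an affine basis of the affine span $c_{u_0}+V$ of all the $c_u$. Every $f_u$ preserves this span, so it contains $T$. If $qc_{u_0}\in A^d$, it follows that $z_w+\alpha^{-|w|}T\subseteq V+q^{-1}A^d$ for all $w\in L'$.

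Replacing the $u_j$ by powers, we may assume they have the same length $n$. Fix $w\in L'$ and let $c$ be the point coded by $wu_0^\omega$. If $k=0$, we are done. Otherwise consider the words $wv_1v_2\cdots$ with $v_i\in\{u_0,u_j\}$ whenever $i\equiv j\pmod k$ and $1\leq j\leq k$. They code the points of $c+\sum_jC_{kn}e_j$, where
\[
e_j=\alpha^{-|w|-(j-1)n}(1-\alpha^{-n})(c_{u_j}-c_{u_0}).
\]

(2) The set $T$ is meager, and it suffices to show that its closure $\overline T$ has empty interior. Suppose not. Then every dense open set $G$ contains a point of $T$, and a long prefix $u\in L$ of a code of this point satisfies $f_u(\overline T)\subseteq G$. Given dense open sets $G_1,G_2,\dots$, we can therefore choose $v_1,v_2,\ldots\in L$ successively with $f_{v_1}\cdots f_{v_n}(\overline T)\subseteq G_n$. The word $v_1v_2\cdots$ codes a point of $T\cap\bigcap_nG_n$. So $T$ is nonmeager, a contradiction.
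\end{proof}

\begin{lem}\label{l:stab}
Let $X\subseteq\R^k\times\R$ be recognizable. There is an integer $q\geq1$ with the following property. If a fiber of $X$ agrees on an interval with a homogeneous set $E\notin\{\emptyset,\R\}$, then $qA$ is a subgroup of finite index of $\Stab(E)$.
\end{lem}

\begin{proof}
Take $M$ from Lemma~\ref{l:patch} and set $q=M!$. Suppose $X_t$ agrees with $E$ on an interval $I$, which we may take to have rational endpoints. Let $a\in A$ with $M|a|<|I|$, and choose $y\in A$ with $y,y+a,\dots,y+Ma\in I$. For large $n$ these points lie in $\Lambda_n$, and their closed $\alpha^{-n}$-neighborhoods lie in $I$. Two of them carry the same $n$-patch of $X_t$. By Lemma~\ref{l:identity}, $ja\in\Stab(E)$ for some $1\leq j\leq M$, so $qa\in\Stab(E)$. The dense group $A$ is generated by its small elements. Hence $qA\subseteq\Stab(E)$.

For $s\in\R^k$, let $P_s$ be the set of periods $p<|I|$ of $X_s$ on $I$. If $X_s$ agrees on $I$ with a homogeneous set $E_s$, then $P_s=\Stab(E_s)\cap(0,|I|)$ by Lemma~\ref{l:identity}. Consider the set of $s$ such that $P_s$ is uncountable, $\inf P_s=0$, and $X_s\cap I\notin\{\emptyset,I\}$. It is recognizable by Lemma~\ref{l:count}. Suppose it is nonempty. Then it contains some $s\in\Q(\alpha)^k$, and $P_s$ is recognizable. By Lemma~\ref{l:loops}(1), the group $\Stab(E_s)$ contains $C_\ell e$ for some $\ell$ and $e\neq0$. The sum of $\lceil\alpha^\ell\rceil$ copies of $C_\ell$ contains $[0,1]$. So $\Stab(E_s)=\R$, which contradicts $X_s\cap I\notin\{\emptyset,I\}$.

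Thus $P_t$ is countable. By Lemmas~\ref{l:count} and \ref{l:pisot}(2), it meets finitely many cosets of $qA$. Since $qA$ is dense, $P_t$ meets every coset of $qA$ in $\Stab(E)$.
\end{proof}

\subsection{Large scales}

\begin{lem}\label{l:linear}
Let $X\subseteq\R\times\R^d$ be recognizable. There is $C\geq1$ such that every nonempty fiber $X_{\alpha^n}$, $n\in\N$, contains a point of norm at most $C\alpha^n$.
\end{lem}

\begin{proof}
Represent $\alpha^n$ by a single digit $1$, and consider the state of a deterministic automaton after $n+1$ letters of a code of $(\alpha^n,y)\in X$. From this state the automaton accepts a word that vanishes in the first coordinate and has finitely many nonzero integer digits. Fix one such word for each state where one exists, and use it as the continuation.
\end{proof}

\begin{lem}\label{l:infinity}
Let $X\subseteq\R^d$ be recognizable. There is $N\geq1$ such that the distances from $\alpha^Nx$ and from $\alpha^{-N}x$ to $X$ are $o(|x|)$ as $|x|\to\infty$ with $x\in X$.
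\end{lem}

\begin{proof}
The integer parts $a_n\cdots a_0$ of representations of points of $X$ form a regular language, by projection and reversal. Take a deterministic finite automaton for it. For each state, the lengths of the words accepted from that state form an ultimately periodic set. Let $N$ be a common eventual period.

Fix $k$, and let $x\in X$ with $\alpha^n\leq|x|<\alpha^{n+1}$. Then $x$ has a representation with integer part $a_n\cdots a_0$. If $n$ is large, the first $k$ letters of this word extend to accepted words of lengths $n+1\pm N$. These are integer parts of points $x_\pm\in X$ with $|x_\pm-\alpha^{\pm N}x|\leq C\alpha^{-k}|x|$, where $C$ depends only on $\alpha,b,N$. As $k$ is arbitrary, the lemma follows.
\end{proof}

\begin{prop}\label{p:Z}
The set $\Z$ is sequentially $\alpha$-recognizable if and only if $\alpha$ is an integer. It is parallelly $\alpha$-recognizable if and only if $\alpha$ is an integer or a quadratic unit.
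\end{prop}

\begin{proof}
Sufficiency is clear for integers and follows from Fact~\ref{f:HMS} for quadratic units. Suppose $\Z$ is recognizable. Then so is
\[
Y=\{(\alpha^n,x):n\in\N,\ 0\leq x<1,\ \alpha^n+x\in\Z\}.
\]
Take a point $(\alpha^n,x)\in Y$ with $n$ large. Represent $\alpha^n$ by one digit and $x$ by fractional digits only, and repeat a loop of length $\ell$ of the automaton among the first $n$ letters of the code. This gives $c,e\in\R$ with
\[
(\alpha^{n+k\ell},\,c+e\alpha^{-k\ell})\in Y\quad\text{for all }k\in\N.
\]
In the sequential case we take the loop among the zeros before the radix point, and then $e=0$.

Let $s_m=\sum_{\sigma\neq\mathrm{id}}\sigma(\alpha)^m$, where $\sigma$ ranges over the embeddings of $\Q(\alpha)$. Then $\alpha^m+s_m\in\Z$ and $s_m\to0$. The integers $c+e\alpha^{-k\ell}-s_{n+k\ell}$ converge to $c$, so $s_{n+k\ell}=e\alpha^{-k\ell}$ for large $k$. Geometric sequences with distinct nonzero ratios are linearly independent, and the $\sigma(\alpha)^\ell$ are distinct. So either $\alpha\in\Z$, or $e\neq0$ and there is exactly one $\sigma\neq\mathrm{id}$, with $\sigma(\alpha)^\ell=\alpha^{-\ell}$. In the latter case $\alpha$ is a quadratic unit.
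\end{proof}

\section{The main argument}

In this section and the next, fix $\alpha,\beta,K$ and an encoding as in Theorem A, and write $A=A_\alpha$. We call a set \textbf{common} if it is recognizable in both bases. By Fact~\ref{f:rec} and Lemma~\ref{l:count}, a set is common if it is defined from common sets using $<$, $+$, constants and scalars from $K$, first-order logic, and the quantifier ``there are uncountably many''. The group $\Gamma_N=\alpha^{N\Z}\beta^{N\Z}$ is dense in $\R_{>0}$ for every $N\geq1$.

\subsection{Local structure}

\begin{lem}\label{l:sym}
Let $X\subseteq\R^d$ be common and $x\in K^d$. There are $N\geq1$ and $\delta>0$ such that:
\begin{enumerate}
\item $x+v\in X\Leftrightarrow x+\gamma v\in X$ whenever $\gamma\in\Gamma_N$ and $|v|,|\gamma v|<\delta$;
\item every $z\in K^d$ with $0<|z-x|<\delta$ has a neighborhood $U$ for which there are arbitrarily small $h>0$ with $y\in X\Leftrightarrow y+h(z-x)\in X$ for all $y\in U$.
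\end{enumerate}
\end{lem}

\begin{proof}
Choose $N$ and $\delta$ such that Lemma~\ref{l:dilate} holds in both bases. Write $\gamma=\gamma_1/\gamma_2$, where $\gamma_1,\gamma_2$ are products of factors $\alpha^{-N}$ and $\beta^{-N}$. Then (1) follows from $\gamma_1v=\gamma_2(\gamma v)$.

For (2), apply (1) also at $z$, obtaining $N'$. Let $\gamma\in\Gamma_{NN'}$ be slightly larger than $1$. The dilation by $\gamma$ about $x$, followed by the dilation by $\gamma^{-1}$ about $z$, is the translation by $(1-\gamma^{-1})(z-x)$. For $y$ in a fixed small ball around $z$ and $\gamma$ close enough to $1$, both steps preserve membership in $X$.
\end{proof}

\begin{lem}\label{l:nowhere}
A closed nowhere dense common set $P\subseteq\R$ is locally finite and contained in $K$.
\end{lem}

\begin{proof}
If $\{x\}$ is common, then $x\in K$ by Fact~\ref{f:rec}(3). This applies to the isolated points of $P$. If $P$ has an accumulation point in $[-n,n]$, it also applies to the least one. By Lemma~\ref{l:sym}(1) at that point, $P$ is dense in some interval, a contradiction.
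\end{proof}

\begin{prop}\label{p:line}
Let $X\subseteq\R$ be common. Then $\Br(X)$ is a locally finite subset of $K$. If $X$ agrees on an interval with a homogeneous set $E\notin\{\emptyset,\R\}$, then $\alpha$ and $\beta$ have the same primes, and $E$ or $\R\setminus E$ is countable.
\end{prop}

\begin{proof}
By Lemmas~\ref{l:sym}(2) and \ref{l:identity}, every interval contains a rational number outside $\Br(X)$. So Lemma~\ref{l:nowhere} gives the first claim. By Lemma~\ref{l:stab}, $\Stab(E)$ is commensurable with both $A_\alpha$ and $A_\beta$. Hence the bases have the same primes, and $K=\Q(\alpha)=\Q(\beta)$.

We show that an uncountable common set $Y\subseteq\R$ is then nonmeager, by a comparison of contraction ratios as in \cite{FW}. Suppose $Y$ is meager. By Lemma~\ref{l:loops}(1) for $\alpha$, it contains $c+C_\ell e$ with $c,e\in K$ and $e\neq0$. By Lemma~\ref{l:loops}(2) for $\beta$ and Baire's theorem, some closed nowhere dense $\beta$-recognizable set $P$ contains a nonempty relatively open part of $c+C_\ell e$. So there is $c'\in K$ with $c'+\alpha^{-n\ell}e\in P$ for all large $n$. Lemma~\ref{l:dilate} for $\beta$ at $c'$ gives $N$ and $\delta$ such that
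\[
c'+\beta^{Nk}\alpha^{-n\ell}e\in P\quad\text{whenever $n$ is large, $k\in\N$ and }\beta^{Nk}\alpha^{-n\ell}|e|<\delta.
\]
These points are dense in an interval, a contradiction.

Now let $X$ agree with $E$ on an interval $I$ with rational endpoints. If $E$ and $\R\setminus E$ are both uncountable, then by homogeneity so are the common sets $X\cap I$ and $I\setminus X$. Hence $E$ and $\R\setminus E$ are nonmeager Borel sets. But then $E$ is comeager in some interval, and so in $\R$ by homogeneity. This is a contradiction.
\end{proof}

\begin{cor}\label{c:transfer}
Every nonempty common subset of $\R^d$ meets $K^d$.
\end{cor}

\begin{proof}
If the bases have the same primes, this is Fact~\ref{f:rec}(3). Otherwise a common subset of $\R$ is a union of intervals and points of $K$, by Proposition~\ref{p:line}. Now choose the coordinates one at a time.
\end{proof}

So a property of $t\in\R^d$ that defines a common set holds for all $t$ as soon as it holds on $K^d$. Also, the points of $K^d$ in a common set are dense in that set.

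\subsection{Ultimate periodicity}

\begin{lem}\label{l:chain}
Let $X\subseteq\R\times\R$ be common, with finite fibers that are linearly ordered by inclusion. Then the union of the fibers is locally finite.
\end{lem}

\begin{proof}
Suppose the union has infinitely many points in $J=[-n,n]$. The distinct sets $X_r\cap J$ with at least two elements form an increasing infinite sequence. Their least gaps are positive and tend to $0$. These gaps and $0$ form a common set that contradicts Lemma~\ref{l:nowhere}.
\end{proof}

\begin{lem}\label{l:cone}
Let $X\subseteq\R^d$ be common and $\lambda>0$. The distance from $\lambda x$ to $X$ is $o(|x|)$ as $|x|\to\infty$ with $x\in X$.
\end{lem}

\begin{proof}
The $\lambda$ with this property form a closed subset of $\R_{>0}$ that is stable under products. By Lemma~\ref{l:infinity} in both bases, it contains some $\Gamma_N$.
\end{proof}

\begin{prop}\label{p:discrete}
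Let $W\subseteq\R$ be common and locally finite. Then $W$ is ultimately periodic. If $\Z$ is not common, then $W$ is finite. If $\Z$ is common, then $W\subseteq q^{-1}\Z$ for some integer $q\geq1$.
\end{prop}

\begin{proof}
Treating the two half-lines separately, and noting that $W\subseteq K$, we first suppose that $W\subseteq[0,\infty)$ is infinite. Lemma~\ref{l:chain}, applied to the difference sets of the sets $W\cap[0,r]$, shows that $W-W$ is locally finite. So for each $r>0$ there are only finitely many sets $(W-w)\cap[0,r]$ with $w\in W$. Hence the common set
\[
Y=\{(r,x,p): r,p>0,\ x\geq0,\ \forall y\in(x,x+r)\ (y\in W\Leftrightarrow y+p\in W)\}
\]
has a nonempty fiber over each $r>0$. By Lemma~\ref{l:linear} there is $C\geq1$ such that for each $r=\alpha^n$ we can pick $(r,x,p)\in Y$ with $x,p\leq Cr$. Set $\eps=1/(4C)$ and
\[
Y'=\{(u,v):0\leq u<v,\ W\text{ has a period at most }(v-u)/10\text{ on }(u,v)\}.
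\]

We claim that $Y'$ contains pairs with $v-u\geq\eps v$ and $v$ arbitrarily large. If $p\leq r/10$, take $(x,x+r)$. Otherwise, Lemma~\ref{l:cone} gives $(r',x',p')\in Y$ with
\[
(r',x',p')=\Big(1+\frac1{100C}\Big)(r,x,p)+o(r).
\]
For large $r$, the interval $(x',x'+r')$ contains $(x+r/50,x+r)$, and $0<p'-p<r/50$. For $y$ in the smaller interval we have $y+p\in W\Leftrightarrow y\in W\Leftrightarrow y+p'\in W$. So $W$ has period $p'-p$ on $(x+p+r/50,\,x+p+r)$, and the claim follows.

Suppose $W$ is not ultimately periodic. Take $(u,v)$ as in the claim, with period $p\leq(v-u)/10$. Enlarge $v$ until it is maximal such that $W$ has period $p$ on $(u,v)$. Both inequalities persist. Lemma~\ref{l:cone} gives $(u',v')\in Y'$ with $(u',v')=(1+\eps/10)(u,v)+o(v)$. For large $v$,
\[
v'>v,\qquad u'<u+(v-u)/5,\qquad v'-u'<2(v-u).
\]
The two intervals overlap in length at least $4(v-u)/5$, and their periods have sum at most $3(v-u)/10$. By Lemma~\ref{l:glue}, $W$ has period $p$ on $(u,v')$. This contradicts the maximality of $v$.

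So $W$ is ultimately periodic. Its eventual periods form a common subset of $W-W$ that is closed under sums and positive differences. This set is $p\N_{>0}$ for some $p\in K$. Hence $\Z$ is common whenever there is an infinite $W$.

Finally suppose that $\Z$ is common. By Proposition~\ref{p:Z}, each base is an integer or a quadratic unit. Two units of one real quadratic field are multiplicatively dependent, so $K=\Q$. Thus $W$ is a locally finite set of rationals such that $W$ and $-W$ are ultimately periodic, and its denominators are bounded.
\end{proof}

\subsection{Sets with small fibers}
We write points of $\R^d\times\R$ as $(t,y)$, and call a subspace \textbf{vertical} if it contains $(0,1)$. A \textbf{$K$-form} is a linear form with coefficients in $K$. A non-vertical subspace spanned by vectors of $K^{d+1}$ lies in the graph of a $K$-form on $\R^d$.

\begin{prop}\label{p:finitefib}
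Let $F\subseteq\R^d\times\R$ be common with locally finite fibers. There are $K$-forms $f_1,\dots,f_m$ and a locally finite common set $W$ such that $F\subseteq\bigcup_i\{(t,y):y-f_i(t)\in W\}$.
\end{prop}

\begin{proof}
Let $P$ be the closure of $F$. Call $x\in P\cap K^{d+1}$ \emph{flat with direction $V$} if $V$ is a linear subspace and $P$ agrees with $x+V$ near $x$. We first show that flat points are dense in $P$.

Let $x\in P\cap K^{d+1}$. Since $P$ is closed, Lemma~\ref{l:sym}(1) shows that $P$ agrees near $x$ with $x+\Sigma_x$, for a closed set $\Sigma_x$ invariant under all positive scalars. Then $V_x=\{v:\Sigma_x+v=\Sigma_x\}$ is a linear subspace contained in $\Sigma_x$. If, on a fixed neighborhood of $x$, the set $P$ is invariant under translations by arbitrarily small positive multiples of $v$, then rescaling shows that $v\in V_x$.

Given an open set $U$ that meets $P$, choose $x\in P\cap U\cap K^{d+1}$ with $\dim V_x$ maximal. Suppose $\Sigma_x\neq V_x$. Then there are $z\in P\cap U\cap K^{d+1}$ arbitrarily close to $x$ with $z-x\notin V_x$. For such $z$ we have $V_x\subseteq V_z$, and $z-x\in V_z$ by Lemma~\ref{l:sym}(2). This contradicts maximality, so $x$ is flat.

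Let $x$ be flat with direction $V$. Since $P\cap K^{d+1}$ is dense in $P$, the space $V$ is spanned by vectors of $K^{d+1}$. It is not vertical. Otherwise, apply Lemma~\ref{l:sym}(2) to $F$, $x$ and $z=x+(0,\eta)\in P$, with $\eta>0$ small and rational. A point of $F$ close to $z$ is then an accumulation point of its own fiber. Moreover, for large $n$, some $n$-patch of $P$ is the intersection of $[-1,1]^{d+1}$ with a translate of $V$ that meets the interior of this cube. This patch determines $V$. By Lemma~\ref{l:patch}, only finitely many directions occur. Choose $K$-forms $f_1,\dots,f_m$ whose graphs contain them, and set $\varphi_i(t,y)=y-f_i(t)$.

For $r,\delta>0$ let
\[
W_{r,\delta}=\bigcup_{i}\{\varphi_i(x):x\in P,\ |x|\leq r,\ \varphi_i\text{ is constant on }P\cap B(x,\delta)\}.
\]
This set is finite, because points that contribute different values of $\varphi_i$ are at distance at least $\delta$. By Lemma~\ref{l:chain}, the bounded set $W_r=\bigcup_\delta W_{r,\delta}$ is finite for rational $r$, and hence for all $r$. By the same lemma, $W=\bigcup_rW_r$ is locally finite. The closed set $\bigcup_i\varphi_i^{-1}(W)$ contains all flat points, so it contains $P$.
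\end{proof}

\begin{prop}\label{p:countfib}
Suppose $\alpha$ and $\beta$ have the same primes, and let $F\subseteq\R^d\times\R$ be common with countable fibers. There are $K$-forms $f_1,\dots,f_m$ and an integer $q\geq1$ such that $F\subseteq\bigcup_i\{(t,y):y-f_i(t)\in q^{-1}A\}$.
\end{prop}

\begin{proof}
Here $K=\Q(\alpha)$, so it suffices to show that no subspace $V$ given by Lemma~\ref{l:loops}(1) for $F$ is vertical. Take $c,e_1,\dots,e_k,\ell$ as in that lemma. The set
\[
Y=\{s\in\R^k:c+s_1e_1+\dots+s_ke_k\in F\}
\]
is common and contains $C_\ell^k$. If the section of $Y$ along a line parallel to a coordinate axis is uncountable, then it contains all but countably many points of some interval. Indeed, this holds by Proposition~\ref{p:line} when the other coordinates are in $K$, and in general by Corollary~\ref{c:transfer}. In particular, a section that is nonmeager in $C_\ell$ is nonmeager in $\R$.

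By Fact~\ref{f:KU}, used once in each direction, if $Y$ is nonmeager in $\R^j\times C_\ell^{k-j}$ with $j<k$, then it is nonmeager in $\R^{j+1}\times C_\ell^{k-j-1}$. So $Y$ is nonmeager in $\R^k$, that is, $F$ is nonmeager in $c+V$. If $V$ were vertical, Fact~\ref{f:KU} would give a nonmeager fiber of $F$.
\end{proof}

\section{Proof of Theorem A}

Let $\mc N$ be the structure in Theorem A. By Proposition~\ref{p:Z}, it has a predicate for $\Z$ exactly when $\Z$ is common. If the bases have the same primes, then $A$ is a finite union of translates of some $qA_\beta$ by elements of $K$, and so it is common. Thus every set definable in $\mc N$ is common.

For the converse we eliminate one variable at a time. A \textbf{basic set} is a set defined by $f(x)<c$, by $f(x)=c$ or, if the bases have the same primes, by $f(x)\in c+A$. Here $f$ is a $K$-form and $c\in K$. Let $\pi\colon\R^d\times\R\to\R^d$ be the projection.

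\begin{lem}\label{l:step}
Let $X\subseteq\R^d\times\R$ be common, and suppose that
\begin{enumerate}
\item[(a)] $X$ is bounded or $\Z$ is not common, or
\item[(b)] $\Z$ is common and $X\subseteq\R^d\times[0,1)$.
\end{enumerate}
Then there is a finite partition $\mc S$ of $\R^{d+1}$ into sets definable in $\mc N$ such that
\begin{equation}\label{e:step}
X=\bigcup_{S\in\mc S}S\cap\pi^{-1}\big(\pi(X\cap S)\big).
\end{equation}
In case (a), the members of $\mc S$ can be taken to be boolean combinations of basic sets.
\end{lem}

\begin{proof}
The set $\{(t,y):y\in\Br(X_t)\}$ is common. Its fibers are locally finite by Proposition~\ref{p:line} and Corollary~\ref{c:transfer}. Take $f_i$ and $W$ for this set from Proposition~\ref{p:finitefib}. We obtain finitely many functions $g_j\colon\R^d\to\R$, definable in $\mc N$, such that every break point of $X_t$ is one of the $g_j(t)$. In case (a), we may take $W$ finite, by boundedness or by Proposition~\ref{p:discrete}, and we use the functions $f_i+w$ with $w\in W\subseteq K$. In case (b), we have $W\subseteq q_0^{-1}\Z$ for some $q_0$, and we use the constant $1$ and the fractional parts of $f_i+j/q_0$ for $0\leq j<q_0$. Let $\mc S$ be the partition generated by the conditions $y<g_j(t)$ and $y=g_j(t)$.

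If the bases have the same primes, we refine $\mc S$. Let $F$ be the set of $(t,y)$ such that $\{y':y'\in X_t\Leftrightarrow y\in X_t\}$ has countable intersection with some neighborhood of $y$. Then $F$ is common and has countable fibers. Take $K$-forms $f_i'$ and $q$ for $F$ from Proposition~\ref{p:countfib}, and take $q'$ for $X$ from Lemma~\ref{l:stab}. Refine $\mc S$ by the conditions
\[
y-f_i'(t)\in c+q'A,
\]
where $c$ runs through representatives of the finite group $q^{-1}A/q'A$.

Equation \eqref{e:step} says that $y\in X_t\Leftrightarrow y'\in X_t$ whenever $(t,y)$ and $(t,y')$ lie in the same member of $\mc S$. By Corollary~\ref{c:transfer} it suffices to check this for $t\in K^d$. If $y\neq y'$, both lie in an interval $I$ that contains no $g_j(t)$, and $X_t$ agrees on $I$ with a homogeneous set $E$. We are done if $E\in\{\emptyset,\R\}$.

Otherwise, by Proposition~\ref{p:line}, the bases have the same primes and one of $E$ and $\R\setminus E$ is countable. Call it $E'$, and note that $E'\cap I\subseteq F_t$. If $y\in E'$, then $(t,y)$ satisfies one of the refining conditions, and so does $(t,y')$. Hence $y'-y\in q'A\subseteq\Stab(E)$, and $y'\in E'$. The same holds with $y$ and $y'$ exchanged.
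\end{proof}

\begin{proof}[Proof of Theorem A]
Let $X$ be common. The sets $\pi(X\cap S)$ in \eqref{e:step} are again common. So if $X$ is bounded or $\Z$ is not common, induction on the dimension shows that $X$ is a boolean combination of basic sets.

Suppose $\Z$ is common. Then $\mc N$ defines the splitting of a real number into its floor and the remainder, so it suffices to treat common sets $X\subseteq\Z^k\times[0,1)^d$. Case (b) of Lemma~\ref{l:step} reduces this by induction to $d=0$. Distinguishing signs, we may assume $X\subseteq\N^k$. Every subset of $\N$ definable in $(\N,+,X)$ is common, and hence ultimately periodic by Proposition~\ref{p:discrete}. By Fact~\ref{f:MV}, $X$ is definable in $(\N,+)$, and so in $\mc N$.
\end{proof}

\begin{cor}\label{c:compact}
A compact set $X\subseteq\R^d$ is recognizable in both bases if and only if it is a finite union of convex polytopes with vertices in $K^d$.
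\end{cor}

\begin{proof}
Such polytopes are common. Conversely, a compact common set $X$ is a boolean combination of basic sets. The linear equations and inequalities among them cut $\R^d$ into finitely many relatively open convex cells defined over $K$. The other basic sets, if any, are invariant under $qA^d$ for some $q$, and this group meets every subspace defined over $K$ in a dense subset. So $X$ misses a cell or is dense in it. As $X$ is compact, it is a union of closures of bounded cells.
\end{proof}

\section{Parameters and the proof of Theorem B}

A set is \textbf{$\alpha$-recognizable with parameters} if it is a fiber of a parallelly $\alpha$-recognizable set. Let $\alpha,\beta$ be any Pisot numbers, and call a set \textbf{shared} if it is recognizable with parameters in both bases. Semilinear sets are shared, and shared sets are closed under first-order definitions with real parameters. The fibers of a shared set are, in each base, fibers of a single recognizable set. So Lemmas~\ref{l:patch}, \ref{l:count} and \ref{l:stab} apply to them with uniform constants.

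\begin{thm}\label{t:param}
Every bounded shared set is semilinear if and only if $A_\alpha\cap A_\beta=\Z$.
\end{thm}

\subsection{Counterexamples}

\begin{prop}\label{p:counter}
Let $S\subseteq A_\alpha\cap A_\beta$ be infinite. There is an infinite set $T$ of positive elements of $S-S$ all of whose subsets are shared.
\end{prop}

\begin{proof}
By Lemma~\ref{l:pisot}(4), each element of $S$ has in each base a parallel code with finitely many nonzero letters and digits bounded by a fixed $b$. For every $n$, infinitely many elements of $S$ have the same first $n$ letters in both bases. The difference of two of them has, in each base, a code with digits bounded by $2b$ that starts with $n$ zero letters. So we can choose distinct positive $x_1,x_2,\ldots\in S-S$ and $0=n_1<n_2<\cdots$ such that, in each base, $x_i$ has such a code with all nonzero letters in positions from $[n_i,n_{i+1})$. Let $T=\{x_1,x_2,\dots\}$.

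Let $T'\subseteq T$, and consider the base $\alpha$. Let $w$ be the infinite word that copies the code of $x_i$ on the block $[n_i,n_{i+1})$, and carries at position $n_i$ a mark saying whether $x_i\in T'$. An automaton reading $w$ together with a code can check that the code copies one finite block marked as belonging to $T'$ and is zero elsewhere.

It remains to replace $w$ by real parameters. Choose $k$ with $\alpha^k>2$. For any word $v$ over the alphabet of $w$, let $t(v)$ be the tuple of the numbers
\[
\sum_{n\equiv r\ (\mathrm{mod}\ k),\ v_n=a}\alpha^{-n-1},
\]
where $a$ is a letter and $0\leq r<k$. The map $t$ is injective, and a finite automaton produces a code of $t(v)$ from $v$ letter by letter. By Fact~\ref{f:rec}(1), the pairs $(t(v),x)$ such that some code of $x$ passes the above check with $v$ form a recognizable set. Its fiber over $t(w)$ is $T'$. The same argument applies to $\beta$.
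\end{proof}

\subsection{Bounded sets}
In this subsection assume $A_\alpha\cap A_\beta=\Z$. Then $A_\alpha$ and $A_\beta$ are not commensurable. Also $\Q(\alpha)\cap\Q(\beta)=\Q$, since each element of this field has a nonzero integer multiple in $A_\alpha\cap A_\beta$.

\begin{lem}\label{l:UF}
Let $F\subseteq\R^k\times[-n,n]$ be shared. Then the countable fibers of $F$ are finite and of bounded size.
\end{lem}

\begin{proof}
By Lemma~\ref{l:count}, such a fiber meets boundedly many cosets of $A_\alpha$ and of $A_\beta$, and hence of $\Z$.
\end{proof}

\begin{prop}\label{p:omin}
A bounded shared set $X\subseteq\R$ is a finite union of points and intervals.
\end{prop}

\begin{proof}
We first show that every interval $I$ of length less than $1$ contains a point outside $\Br(X)$. For $r>0$, let $G_r$ be the open set of $y\in I$ such that $X$ has a period less than $r/2$ on an interval containing $[y-r,y+r]$. By Lemma~\ref{l:UF}, applied to the endpoints of components, there is $m\geq1$ such that every $G_r$ has at most $m$ components.

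Let $j$ be large, $\rho=\beta^{-j}$ and $r=\rho/5$. Choose $n$ with $\rho\leq\alpha^{-n}<\alpha\rho$. Let $M$ be a bound from Lemma~\ref{l:patch} that works for $X$ in both bases. There is $C$, independent of $j$, such that every interval $J\subseteq I$ of length $Cr$ contains more than $20M^2$ points $z\in\Lambda^\alpha_n$. For each such $z$ pick $w\in\Lambda^\beta_j$ with $|z-w|\leq\rho/2$. By the pigeonhole principle there are two pairs $(z,w)$ and $(z',w')$ with $z\neq z'$ such that
\begin{itemize}
\item $X$ has the same $n$-patch at $z$ and $z'$ in base $\alpha$,
\item $X$ has the same $j$-patch at $w$ and $w'$ in base $\beta$, and
\item $p:=(w'-w)-(z'-z)$ satisfies $|p|\leq\rho/20$.
\end{itemize}
We have $p\neq0$, since otherwise $z'-z\in A_\alpha\cap A_\beta=\Z$, while $0<|z'-z|<1$. For $|y-z|<\rho/4$,
\[
y\in X\iff y+(w'-w)\in X\iff y+(w'-w)-(z'-z)\in X.
\]
So $X$ has period $|p|$ on $B(z,\rho/4)$, and $z\in G_r$. Thus $G_r$ meets every such $J$.

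It follows that $G_r$ has measure at least $|I|-(m+1)Cr$. For large $j$ it therefore has a component of length at least $|I|/(2m)$. By repeated use of Lemma~\ref{l:glue}, $X$ has a period less than $r/2$ on this component. For infinitely many $j$ these components contain one fixed interval. On that interval $X$ has arbitrarily small periods, and so no break points.

Hence the compact set $\Br(X)$ is nowhere dense. By Lemma~\ref{l:UF} its complement has finitely many components, so $\Br(X)$ is finite. On each component, $X$ agrees with a homogeneous set. By Lemma~\ref{l:stab} this set is $\emptyset$ or $\R$, because $A_\alpha$ and $A_\beta$ are not commensurable.
\end{proof}

So the shared subsets of the cubes $(0,1)^d$ form an o-minimal structure on $(0,1)$. After rational rescaling, the monotonicity and cell decomposition theorems \cite[Chapter 3]{vdD} apply to all bounded shared sets. A function is shared if its graph is.

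\begin{lem}\label{l:affine}
A bounded continuous shared function $f$ on a bounded interval $I$ is piecewise affine, with finitely many pieces and rational slopes.
\end{lem}

\begin{proof}
Write $x\sim x'$ if $f(x+u)-f(x'+u)$ is constant for $u$ near $0$. This is a shared equivalence relation. By Lemma~\ref{l:count} there is $M$ such that each of the countable sets
\[
F_x=\{f(x+a):a\in A_\alpha,\ x+a\in I\}
\]
meets at most $M$ cosets of $A_\alpha$.

Let $J\subseteq I$ be an interval. Choose a positive $a\in A_\alpha$ and an interval $J'$ with $J'+ja\subseteq J$ for $0\leq j\leq M$. Then $J'$ is covered by the countably many relatively closed sets
\[
\{x\in J':f(x+ja)-f(x+j'a)=c\},\qquad 0\leq j<j'\leq M,\ c\in A_\alpha.
\]
By Baire's theorem one of them has interior. So every interval $J\subseteq I$ contains two distinct equivalent points.

If all classes of $\sim$ on $J$ were finite, their least elements would form an infinite shared set. It would contain an interval without two equivalent points. So some class is infinite and contains a subinterval of $J$. On this subinterval, $f(x+h)-f(x)$ is locally constant in $x$, hence constant, for each $h$. Thus $f$ preserves midpoints there and is affine. The shared set of points near which $f$ does not preserve midpoints therefore has empty interior, and is finite.

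Let $\lambda$ be the slope of $f$ near a point $x$. Since $F_x$ meets finitely many cosets of $A_\alpha$, we have $\lambda a\in A_\alpha$ for some nonzero $a\in A_\alpha$. So $\lambda\in\Q(\alpha)$. Likewise $\lambda\in\Q(\beta)$, and hence $\lambda\in\Q$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{t:param}]
If the ring $A_\alpha\cap A_\beta$ is not $\Z$, it contains an element of $(0,1)$ and all its powers. Proposition~\ref{p:counter} then gives a bounded, countably infinite shared set. Such a set is not semilinear.

Now let $A_\alpha\cap A_\beta=\Z$. We show by induction on $d$ that shared subsets of $(0,1)^d$, and bounded shared functions on them, are semilinear. The case $d=0$ is trivial. By cell decomposition, the statement for $d$ gives the statement for subsets of $(0,1)^{d+1}$.

Let $f(t,y)$ be a bounded shared function on such a subset. By the monotonicity theorem and Lemma~\ref{l:affine}, each $f(t,\cdot)$ is locally affine outside a finite set. Decompose the domain into cells on which $f$ is continuous, compatibly with the shared set of points at which $f$ is locally affine in $y$. On a cell that is a graph over $t$, the function $f$ depends only on $t$, and induction applies. On any other cell the fibers are intervals, on which $f(t,\cdot)$ is affine with a rational slope $\lambda(t)$. This slope is continuous on the connected base of the cell, so it is a constant $\lambda$. Now apply the induction hypothesis to $f(t,y)-\lambda y$, which depends only on $t$.
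\end{proof}

\begin{proof}[Proof of Theorem B]
Choose units $\gamma,\gamma'>1$ of $\Q(\alpha)$ and $\Q(\beta)$. They are Pisot numbers, and $A_\gamma\cap A_{\gamma'}=\Z[\gamma]\cap\Z[\gamma']=\Z$. By Fact~\ref{f:HMS}, $\mc D$ is the class of sets shared by the bases $\gamma$ and $\gamma'$. So (1) follows from Theorem~\ref{t:param}.

For (2), we show by induction on $d$ that a shared set $Y\subseteq\Z^k\times[0,1)^d$ has only finitely many distinct fibers $Y_m$ with $m\in\Z^k$. This is clear for $d=0$. For $d>0$, let $F$ be the set of $(t,y)\in\R^{d-1}\times\R$ such that $y$ is a boundary point of $Y_{m,t}$ for some $m\in\Z^k$. It is bounded and shared, and its fibers are countable. By (1) it is semilinear, and its fibers are finite. Take a decomposition $\mc S$ of $\R^d$ into semilinear cells, compatible with $F$. A nonempty fiber $S_t$ of a cell is a point or an interval disjoint from $F_t$. So \eqref{e:step} holds for every $Y_m$, and $Y_m$ is determined by the sets $\pi(Y_m\cap S)$. By induction there are finitely many of these.

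Given $X\subseteq\R^d$ in $\mc D$, apply this to $Y=\{(m,x)\in\Z^d\times[0,1)^d:m+x\in X\}$. Each of the finitely many fibers $P$ is semilinear by (1), and $\{m\in\Z^d:Y_m=P\}$ is in $\mc D$. This proves one direction of (2), and the other is clear.

For (3), apply Proposition~\ref{p:counter} with $S=\N$. By quantifier elimination \cite{Miller}, the subsets of $\N$ definable with parameters in $(\R,<,+,\Z)$ are ultimately periodic. There are countably many of these, while $T$ has uncountably many subsets.
\end{proof}

\section{Conclusion}

Theorem A identifies the sets recognizable in two multiplicatively independent Pisot bases, in every dimension and for both encodings. Its hypothesis cannot be weakened within the Pisot numbers, since multiplicatively dependent Pisot bases recognize the same sets \cite[Section 3]{HMS}. With parameters, Theorem~\ref{t:param} determines the pairs of bases for which all bounded shared sets are semilinear. For two real quadratic fields, Theorem B reduces the unbounded case to subsets of $\Z^d$ and shows that these need not be definable in Presburger arithmetic. We do not have an intrinsic description of the subsets of $\Z^d$ that occur.

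\end{document}
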